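# Nonlinear Stability of Solitons on a Cnoidal Wave Background in the Defocusing Coupled Nonlinear Schrödinger Equations

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Shin constructed a dark-bright soliton that travels through a cnoidal wave of the Manakov system, and left its stability open. We prove that in the defocusing medium this solution is nonlinearly stable for all time, as is its extension to any number of solitons and components. An $H^2(\mathbb R)$ perturbation of size $\delta$ produces a solution that stays within $C\delta$ of a slowly modulated exact solution. Every soliton survives, and its centre stays within $C\delta(1+|t|)^{1/2}$ of a straight line. The elliptic modulus and the soliton velocities are unrestricted.

## 1 Introduction

We study the defocusing coupled nonlinear Schrödinger, or Manakov, system [1]

$$\psi_t=iR[\psi],\qquad R[\psi]=\psi_{xx}+(\omega-2|\psi|^2)\psi,\qquad \psi=(\psi_1,\dots,\psi_n),\quad n\ge2. \tag{1}$$

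It describes incoherently coupled light beams. A periodic beam acts as an optically induced lattice in which the other beams can localize [2]. After a scaling and a Galilean boost, the lattice considered here is the stationary *cnoidal wave*

$$\big(e^{i\theta}\varphi(x+\gamma),0,\dots,0\big),\qquad \varphi(x)=k\,\mathrm{sn}(x,k),\qquad \omega=1+k^2,\quad 0<k<1. \tag{2}$$

For $n=2$, Shin [3] applied a Darboux transformation (DT) to this wave. He obtained a dark-bright soliton on the lattice, its velocity, and the shift that it imparts to the crests. He left stability as an open problem, pointing to numerical evidence [2] for the defocusing case. Many multi-soliton formulas on elliptic backgrounds have appeared since [4, 5, 6].

Rigorous stability theory has treated lattices and solitons separately. The scalar wave (2) is orbitally stable against perturbations whose period is a multiple of its own [7, 8]. For localized perturbations, Bukieda and de Rijk [9] recently proved the stability of the KdV cnoidal wave, up to a modulation depending on $x$ and $t$. Scalar and vector multi-solitons are stable on the zero background [10, 11, 12]. On a constant background, there are results on the orbital stability of dark solitons with no bright component [13] and on long-time asymptotics [14]. We know of no nonlinear stability theorem for a soliton on a cnoidal wave.

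This paper proves such a theorem for Shin's defocusing solution and its $N$-soliton, $n$-component extension. We use the notion of stability of [9], the conserved functional of Gallay and Pelinovsky [8], and the strategy of removing and restoring solitons from [10, 11]. Two further steps are needed. The first is a pointwise nonlinear identity that makes the functional coercive on the whole line. The second is a way of removing solitons that are not eigenvalues of the Lax operator.

Section 2 sets up the DT. Section 3 describes the solutions and states the theorem. Section 4 treats the background, and Section 5 adds the solitons. Section 6 concludes, and two appendices supply deferred proofs.

## 2 The Method

### 2.1 Lax Pair

For a row vector $q$, put $Q=\begin{pmatrix}0&q\\ q^\dagger&0\end{pmatrix}$ and $J=\mathrm{diag}(1,-1,\dots,-1)$. Equation (1) for $q$ is the compatibility condition of $\Phi_x=U\Phi$ and $\Phi_t=V\Phi$, where

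$$U=-izJ+Q,\qquad V=-2iz^2J+2zQ+iJ(Q_x-Q^2)+\tfrac{i\omega}{2}J. \tag{3}$$

We split $\mathbb C^{n+1}$ into blocks labelled $0,1,\perp$, of sizes $1,1,n-1$. Solutions of the $x$-equation satisfy

$$(\Phi^\dagger J\Phi)_x=2\,\mathrm{Im}\,z\,|\Phi|^2. \tag{4}$$

We write $\|\cdot\|$ for the $L^2$ norm in $x$. The space $H^2_{ul}$ consists of functions whose $H^2$ norms on unit intervals are uniformly bounded. It is an algebra, and its elements multiply $H^2$ into itself.

If $q_0\in H^2_{ul}$ and $R[q_0]\in L^2$, the usual contraction argument solves (1) locally in time with $q-q_0\in C(H^2)$. Indeed, the forcing term $\int_0^te^{i\tau\partial_x^2}R[q_0]\,d\tau$ lies in $C(H^2)$. The solution depends continuously on $H^2$ changes of the data, keeps any higher regularity, and continues while $\|q-q_0\|_{H^2}$ is bounded. By Gronwall's inequality, it is unique among bounded solutions with $q-q_0\in L^\infty_{loc}(L^2)$. This regularity suffices for the Lax pair.

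### 2.2 Darboux Transformation

Let $s_1,\dots,s_N$ solve the Lax pair at distinct points $\lambda_1,\dots,\lambda_N$ of one open half-plane $\pm\mathrm{Im}\,z>0$. Let $S=(s_1,\dots,s_N)$ have first row $S_0$ and remaining rows $S_*$. Define

$$G_{jl}=\frac{s_j^\dagger Js_l}{i(\bar\lambda_j-\lambda_l)},\qquad \Delta(S,\lambda)=-2S_0G^{-1}S_*^\dagger. \tag{5}$$

We use the standard $N$-fold DT (see [15, 12]). Where $G$ is invertible, $q+\Delta(S,\lambda)$ solves (1), and

$$T(z)=1-iSG^{-1}(z-\bar\Lambda)^{-1}S^\dagger J,\qquad \Lambda=\mathrm{diag}(\lambda_j), \tag{6}$$

maps the Lax solutions of $q$ to those of $q+\Delta$. Rescaling the columns of $S$ changes neither $\Delta$ nor $T$.

We have $G_x=S^\dagger S$ and $S^\dagger JS=i(\bar\Lambda G-G\Lambda)$. These two relations show that the columns of $\hat S=SG^{-1}$ solve the $x$-equation of $q+\Delta$ at the points $\bar\lambda_j$, and that

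$$\hat G=-G^{-1},\qquad \Delta(\hat S,\bar\lambda)=-\Delta(S,\lambda). \tag{7}$$

Thus $\hat S$ undoes the transformation.

Call a nonzero solution *admissible* if it is square integrable at $+\infty$ when $\mathrm{Im}\,z>0$, or at $-\infty$ when $\mathrm{Im}\,z<0$. For admissible columns and bounded $q$, we have respectively

$$G=-\int_x^\infty S^\dagger S\,dx'\qquad\text{or}\qquad G=\int_{-\infty}^xS^\dagger S\,dx'. \tag{8}$$

**Lemma 1.** *Suppose that $|q|\le C_0$, that the $s_j$ are admissible, and that $|s_j(x)|\ge1/C_0$ at a point $x$. Then $|G(x)^{-1}|\le C$. The constant depends only on $C_0$ and $\lambda$, locally uniformly in $\lambda$.*

The proof is in Appendix II. We shall often use the map

$$(S,S',\lambda)\longmapsto\Delta(S+S',\lambda)-\Delta(S,\lambda). \tag{9}$$

It is Lipschitz from $H^2_{ul}\times H^2\times\mathbb C^N$ to $H^2$ on bounded sets where both matrices $G$ have bounded inverses and $\lambda$ is near a fixed value. To see this, expand (9) using $G_1^{-1}-G_2^{-1}=G_1^{-1}(G_2-G_1)G_2^{-1}$. Every term contains a factor $S'$ or $S'^\dagger$, and its other factors are Lipschitz in $H^2_{ul}$.

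### 2.3 Floquet Solutions

Take $q=(\varphi,0)$ and $z\notin\mathbb R$. The upper $2\times2$ block of the Lax pair decouples. By (4), its monodromy has no eigenvalue on the unit circle. There are therefore two Floquet solutions

$$e^{-i(px+\nu t)}f^\flat(x),\qquad \chi=e^{i(px+\nu t)}f(x),$$

with $f^\flat,f$ periodic and $\chi$ admissible. All these quantities can be chosen locally holomorphic in $z$.

By (4), $y=|\chi_1|^2-|\chi_0|^2$ is positive and $y_x=-2\,\mathrm{Im}\,z\,(y+2|\chi_0|^2)$. Averaging $y_x/y$ over a period gives

$$\mathrm{Im}\,p/\mathrm{Im}\,z=1+2\langle|\chi_0|^2/y\rangle>1. \tag{10}$$

Define

$$\Gamma(\theta,X,z)=\mathrm{diag}(e^{i\theta},1,\dots,1)\begin{pmatrix}(f^\flat,f)(X)&0\\0&1_{n-1}\end{pmatrix}.$$

For the wave (2), the substitution $\Phi=\Gamma(\theta,x+\gamma,z)Y$ gives $Y_x=A^{(x)}Y$ and $Y_t=A^{(t)}Y$, where

$$A^{(x)}=i\,\mathrm{diag}(-p,\ p,\ z1_{n-1}),\qquad A^{(t)}=i\,\mathrm{diag}\big(-\nu,\ \nu,\ (2z^2-\tfrac\omega2)1_{n-1}\big). \tag{11}$$

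By (10), the three blocks have distinct growth rates in $x$.

**Lemma 2.** *The DT of a wave (2) by admissible Floquet solutions $\chi(\lambda_j)$ is again a wave (2).*

*Proof.* Here $T$ is periodic in $x$ and independent of $t$. So the new potential is a bounded stationary solution $(u,0)$, and $T$ conjugates the old matrix $V$ to the new one. With $\rho=|u|^2$ and $g=\mathrm{Im}(\bar uu_x)$, the upper block of $V$ has determinant

$$4z^4-2\omega z^2+4gz+(\rho-\omega/2)^2-|u_x|^2.$$

Since this is unchanged, $g=0$ and $|u_x|^2=(k^2-\rho)(1-\rho)$. On the branch $\rho\ge1$ we would have $\rho_{xx}\ge2(1-k^2)$, contradicting boundedness. Hence $u=e^{i\theta}\varphi(x+\gamma)$. ∎

The following lemma is an $H^2$ version of a classical reduction [16]. It is proved in Appendix II.

**Lemma 3.** *Let $I$ be $\mathbb R$ or a half-line. Let $A=\mathrm{diag}(a_0,a_1,a_\perp1_{n-1})$ be constant with distinct $\mathrm{Re}\,a_i$, and let $B$ be small in $H^2(I)$. There is a matrix $K$ with zero diagonal blocks and $\|K\|_{H^2}\le C\|B\|_{H^2}$ such that $Y=(1+K)Z$ turns $Y_x=(A+B)Y$ into*

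$$Z_x=(A+\hat B)Z,\qquad \hat B=\text{block-diagonal part of }B(1+K). \tag{12}$$

*The matrix $K$ is Lipschitz and holomorphic in $(A,B)$. The constants do not depend on $I$.*

In particular, the block $Z_i$ grows at the rate $\mathrm{Re}\,a_i+O(\|B\|_{H^2})$.

## 3 Solitons on the Cnoidal Wave

### 3.1 N Solitons Crossing the Wave

Choose distinct $\lambda_j$ with $\mathrm{Im}\,\lambda_j>0$. Choose parameters $a=(\theta,\gamma,c_1,\dots,c_N)$ with $\theta,\gamma\in\mathbb R$ and $c_j\in\mathbb C^{n-1}\setminus\{0\}$. Up to scalar factors, the vectors

$$s_j=\Gamma(\theta,x+\gamma,\lambda_j)\begin{pmatrix}0\\1\\\zeta_j\end{pmatrix},\qquad \zeta_j=c_j\,e^{i(\lambda_j-p_j)x+i(2\lambda_j^2-\omega/2-\nu_j)t} \tag{13}$$

are admissible Lax solutions. They give the solution

$$\Psi(x,t;\lambda,a)=\big(e^{i\theta}\varphi(x+\gamma),0\big)+\Delta(S,\lambda). \tag{14}$$

For $N=1$ and $n=2$, these are Shin's regular defocusing solitons, up to scaling, a boost and the reflection $x\to-x$.

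By Lemma 1, $\Psi$ is a smooth function of $\lambda$, of the periodic variables $\theta$ and $x+\gamma$, and of the points $[1:\zeta_j]$ in the compact space $\mathbb{CP}^{n-1}$. Moreover

$$|\zeta_j|=|c_j|e^{\kappa_j(x-\alpha_jt)},\qquad \kappa_j=\mathrm{Im}(p_j-\lambda_j)>0,\qquad \alpha_j=\mathrm{Im}(2\lambda_j^2-\nu_j)/\kappa_j. \tag{15}$$

If every $\zeta_j$ is zero or infinite, then $G$ is block diagonal and the infinite ones drop out of $\Delta$. By Lemma 2, $\Psi$ is then a cnoidal wave. So (14) consists of shifted cnoidal waves separated by $N$ solitons. The $j$-th soliton sits at $|\zeta_j|=1$ and has velocity $\alpha_j$.

The time flow moves only the points $[1:\zeta_j]$, along vector fields that vanish at zero and at infinity. Hence

$$|R[\Psi]|=|\Psi_t|\le C\sum_j\min(|\zeta_j|,|\zeta_j|^{-1}). \tag{16}$$

### 3.2 The Stability Theorem

**Theorem.** *Fix $n\ge2$, $k\in(0,1)$, $N\ge0$ and a solution $\Psi(\cdot,\cdot\,;\lambda,a^0)$. There are $\delta_0,C>0$ with the following property. If*

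$$\delta=\|\psi_0-\Psi(\cdot,0;\lambda,a^0)\|_{H^2(\mathbb R)}\le\delta_0,$$

*then the solution $\psi$ of (1) with data $\psi_0$ is global. There are constants $\lambda'$ and functions $a(x,t)$, with $c_j(x,t)\neq0$ and $|\lambda'-\lambda|+|a(0,0)-a^0|\le C\delta$, such that for every $t\in\mathbb R$*

$$\big\|\psi(\cdot,t)-\Psi(\cdot,t;\lambda',a(\cdot,t))\big\|_{H^2(\mathbb R)}\le C\delta. \tag{17}$$

*The modulation is slow: $\partial_xc_j=M_j^{(x)}c_j$ and $\partial_tc_j=M_j^{(t)}c_j$ for matrices $M_j^{(x)},M_j^{(t)}$, and for every $t$*

$$\|(\theta_x,\gamma_x,M_j^{(x)})\|_{H^2}+\|(\theta_t,\gamma_t,M_j^{(t)})\|\le C\delta. \tag{18}$$

Freezing $a$ shows that, at every time and on every unit interval, $\psi$ is $C\delta$-close in $H^2$ to an exact $N$-soliton solution. The theorem also locates the solitons.

**Corollary.** *For each $j$ and $t$, the modulated function $|\zeta_j|$ equals $1$ at exactly one point $x_j(t)$. If $x_j^0$ is the unperturbed initial centre and $\alpha_j'$ is the velocity (15) at $\lambda'_j$, then*

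$$|x_j(t)-x_j^0-\alpha_j't|\le C\delta(1+|t|)^{1/2}.$$

*Proof.* Uniqueness follows from $\partial_x\log|\zeta_j|=\kappa_j+O(\delta)$. Put $b=\log|c_j|$. By (18), $|b(x,0)-b(0,0)|\le C\delta|x|^{1/2}$, and

$$\sup_x|b(x,t)-b(x,0)|^2\le2\|b(t)-b(0)\|\,\|b_x(t)-b_x(0)\|\le C\delta^2|t|.$$

Insert these bounds in $\kappa_j'(x_j-\alpha_j't)+b(x_j,t)=0$. This first gives $|x_j|\le C(1+|t|)$, and then the claim. ∎

## 4 Stability of the Background

### 4.1 A Coercive Conserved Quantity

Write $q=(u,v)$ with $u$ scalar, and set

$$\rho=|u|^2,\qquad g=\mathrm{Im}(\bar uu_x),\qquad h=\frac{|u_x|^2}{1-\rho}+\rho-k^2.$$

In the space of pairs $(u,u_x)$, the cnoidal waves fill the torus $\mathbb T=\{\rho<1,\ g=h=0\}$. The differentials $dg$ and $dh$ are independent on $\mathbb T$. So for small $\varepsilon$, the set $\mathcal O=\{\rho<1,\ |g|+|h|<\varepsilon\}$ is a neighbourhood of $\mathbb T$ in which the distance to $\mathbb T$ is comparable to $|g|+|h|$.

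The density

$$\begin{aligned}\mathcal E[q]={}&|q_{xx}|^2+4|q|^2|q_x|^2+2|qq_x^\dagger|^2+\big((|q|^2)_x\big)^2+2|q|^6\\&-2\omega(|q_x|^2+|q|^4)+(1+k^4)|q|^2\end{aligned} \tag{19}$$

obeys a conservation law $\mathcal E_t=\mathcal F_x$, with $\mathcal F$ a $U(n)$-invariant differential polynomial. For scalar $q$, it is a rescaling of the density used in [8].

In Appendix I we construct a smooth **closed** one-form $\eta$ on $\mathcal O$ such that

$$\mathcal E[u]-\eta(\partial_x)=|R[u]+hu|^2+2g^2+\tfrac12h^2+O_3. \tag{20}$$

Here $\eta(\partial_x)$ is $\eta$ evaluated on $(u_x,u_{xx})$, and $O_3$ denotes a term bounded by

$$C(|g|+|h|)^2\,(|g|+|h|+|R[u]|).$$

For small $\varepsilon$, the right side of (20) is comparable to $|R[u]|^2+g^2+h^2$. We therefore measure the departure from the cnoidal waves by

$$\mathcal N(q)=\|R[u]\|+\|g\|+\|h\|+\|v\|_{H^2}.$$

**Proposition 1.** *Suppose that $q_0$ differs from a cnoidal wave by an $H^2$ function on each half-line; the two waves may be different. Suppose also that $(u,u_x)\in\mathcal O$ everywhere and that $\mathcal N(q_0)$ is small. Then the solution $q$ is global, remains in $\mathcal O$, and satisfies $\mathcal N(q(t))\le C\mathcal N(q_0)$.*

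*Proof.* Work on a time interval on which $\mathcal N\le1$ and $(u,u_x)$ stays in a compact subset of $\mathcal O$. Put

$$\mathcal L=\int_{\mathbb R}\big(\mathcal E[q]-\eta(\partial_x)\big)\,dx.$$

Since $\mathcal E$ is even in $v$, we have $\mathcal E[q]-\mathcal E[u]=|v_{xx}|^2+O(|v|^2+|v_x|^2)$. Combining this with (20) and $\|v_x\|^2\le\|v\|\|v_{xx}\|$ gives

$$C^{-1}\mathcal N^2\le\mathcal L+C_1\|v\|^2\le C\mathcal N^2 \tag{21}$$

for a large constant $C_1$. The mass $\|v\|^2$ is conserved.

We show that $\mathcal L$ is conserved too. By continuous dependence, we may assume that the differences from the two cnoidal waves lie in every Sobolev space. Because $\eta$ is closed,

$$\big(\mathcal E-\eta(\partial_x)\big)_t=\big(\mathcal F-\eta(\partial_t)\big)_x.$$

As $x\to\pm\infty$, the term $\eta(\partial_t)$ tends to zero. On a stationary wave $\mathcal F$ is constant, and by symmetry this constant is the same for all waves (2). The two boundary terms therefore cancel, and (21) gives $\mathcal N(q(t))\le C\mathcal N(q_0)$.

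Next, we have

$$g_x=\mathrm{Im}(\bar uR[u]),\qquad h_x=\frac{2\,\mathrm{Re}\big(\bar u_x(R[u]+hu)\big)}{1-\rho}. \tag{22}$$

Hence $\sup(|g|+|h|)\le C\mathcal N$, and a continuity argument keeps the solution well inside $\mathcal O$.

Finally, $\|q_t\|=\|R[q]\|\le C\mathcal N$ and

$$(q-q_0)_{xx}=R[q]-R[q_0]+O(|q-q_0|). \tag{23}$$

So $\|q-q_0\|_{H^2}$ is bounded on finite time intervals, and $q$ is global. ∎

### 4.2 Modulation of the Crests

**Proposition 2.** *In Proposition 1, there are real functions $\theta(x,t)$ and $\gamma(x,t)$ such that, for all $t$,*

$$\|q-(e^{i\theta}\varphi(x+\gamma),0)\|_{H^2}+\|(\theta_x,\gamma_x)\|_{H^2}+\|(\theta_t,\gamma_t)\|\le C\mathcal N(q_0).$$

*Proof.* Project $(u,u_x)$ to the nearest point of $\mathbb T$. Write that point as $e^{i\tilde\theta}(\varphi,\varphi')(x+\tilde\gamma)$, with $\tilde\theta$ and $\tilde\gamma$ continuous on $\mathbb R^2$. The vector $(u_x,u_{xx})$ differs from the cnoidal flow at that point by $O(|g|+|h|+|R[u]|)$. The same bound therefore holds for $\tilde\theta_x$, for $\tilde\gamma_x$, and for

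$$(u,u_x,u_{xx})-e^{i\tilde\theta}(\varphi,\varphi',\varphi'')(x+\tilde\gamma).$$

Define $\theta,\gamma$ by convolving $\tilde\theta,\tilde\gamma$ in $x$ with a fixed $C_c^\infty$ kernel of integral one. Then $\|\theta-\tilde\theta\|+\|\theta_x\|_{H^2}\le C\|\tilde\theta_x\|$, and likewise for $\gamma$. This proves the first two bounds.

For the last bound, the chain rule gives

$$\tilde\theta_t=\Pi_1u_t+(\Pi_2u_t)_x-(\Pi_2)_xu_t,$$

where $\Pi_1,\Pi_2$ are real-linear forms depending smoothly on $(u,u_x)$. We have $\|u_t\|\le C\mathcal N$, and $(\Pi_2)_x$ is bounded in $L^\infty+L^2$. The convolution maps $L^1$, $L^2$ and $\partial_xL^2$ into $L^2$. This bounds $\theta_t$, and $\gamma_t$ is treated in the same way. ∎

## 5 Stability of the Solitons

### 5.1 Removing the Solitons

In this subsection $t=0$. Put $\Psi^0=\Psi(\cdot,0;\lambda,a^0)$, and let $s_j^0$ be its Darboux vectors. As $x\to\pm\infty$, $\Psi^0$ converges exponentially, with its derivatives, to cnoidal waves $\varphi_\pm$. The wave $\varphi_+$ is the one from which $\Psi^0$ was built.

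**Proposition 3.** *For small $\delta$ we can write $\psi_0=q_0+\Delta(S,\lambda')$, where the columns of $S$ are admissible solutions for $q_0$. The quantities $\lambda_j'$ and $s_j(0)$ are within $C\delta$ of $\lambda_j$ and $s_j^0(0)$. Moreover, for a fixed $L$ and some cnoidal wave $\varphi_*$,*

$$\|q_0-\varphi_+\|_{H^2(-L,\infty)}+\|q_0-\varphi_*\|_{H^2(-\infty,-L)}\le C\delta. \tag{24}$$

*Proof.* We call a quantity *Lipschitz* in a norm if its norm is finite and it differs by at most $C\delta$ from its value at $\psi_0=\Psi^0$.

**Step 1: the spectral parameters.** By (4), there are no eigenvalues off the real axis. We detect the solitons by growth rates instead.

Let $z$ lie in a small disc about $\bar\lambda_j$. The blocks $0,\perp,1$ of (11) then have the rates

$$-|\mathrm{Im}\,p|<|\mathrm{Im}\,z|<|\mathrm{Im}\,p|.$$

On $I_-=(-\infty,-L]$ and $I_+=[L,\infty)$, use the gauges $\Gamma_\pm(x,z)$ of the waves $\varphi_\pm$. The $x$-equation of $\psi_0$ becomes

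$$Y_x=(A^{(x)}+B_\pm)Y,\qquad B_\pm=\Gamma_\pm^{-1}\big(Q[\psi_0]-Q[\varphi_\pm]\big)\Gamma_\pm.$$

Fix $L$ so large that Lemma 3 applies for small $\delta$. It provides matrices $K_\pm$ and coordinates $Z$ on each half-line.

Let $\Phi^-(x,z)$ be the solution with $Z=(0,1,0)$ at $x=-L$. Let $E(z)$ be its coordinate $Z_1$ at $x=L$. The function $E$ is holomorphic, and it is Lipschitz in the supremum norm on the disc.

We claim that for $\psi_0=\Psi^0$ it has a simple zero at $\bar\lambda_j$. Let $T$ be the matrix (6) that produces $\Psi^0$, and let $\chi$ be the admissible Floquet solution of $\varphi_+$. Put

$$\Phi^\sharp=(z-\bar\lambda_j)\,T(z)\chi(x,z).$$

By Lemma 1, $(z-\bar\lambda_j)T$ is bounded in $x$ and holomorphic on the disc. So $\Phi^\sharp$ decays at the fastest rate as $x\to-\infty$, and $\Phi^\sharp=\tau(z)\Phi^-$ with $\tau$ holomorphic.

At $z=\bar\lambda_j$, we have $\Phi^\sharp=-i\hat s_j^0\,(s_j^{0\dagger}J\chi)$, where $\hat s_j^0$ is the $j$-th column of $S^0G^{-1}$. The pairing $s_j^{0\dagger}J\chi$ is independent of $x$ and involves only the Floquet part of $s_j^0$. That part pairs to zero with the other Floquet solution at $\bar\lambda_j$, since both decay at $+\infty$. As the pairing is nondegenerate, it does not vanish on $\chi$. Hence $\tau(\bar\lambda_j)\ne0$.

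As $x\to+\infty$, the directions of all the $s_l^0$ approach the block $\perp$. Therefore $\Phi^\sharp=(z-\bar\lambda_j)\chi+o(|\chi|)$. Also $K_+\to0$, and $\hat B_1$ is integrable on $I_+$. Solving (12) for $Z_1$ gives

$$\tau(z)E(z)=(z-\bar\lambda_j)\,e^{ipL}\exp\Big(-\int_L^\infty\hat B_1\,dx\Big),$$

which proves the claim.

By Rouché's theorem, the function $E$ of $\psi_0$ has a zero $\mu_j=\bar\lambda_j+O(\delta)$. The solutions $\hat s_j=\Phi^-(\cdot,\mu_j)$ are admissible. Define

$$\lambda_j'=\bar\mu_j,\qquad q_0=\psi_0+\Delta(\hat S,\mu).$$

When $\psi_0=\Psi^0$, each $\hat s_j$ is a multiple of $\hat s_j^0$, and (7) gives $q_0=\varphi_+$.

**Step 2: the estimate (24).** On $[-L,L]$, the $\hat s_j$ are Lipschitz in $H^2$ and bounded below. The estimate there follows from Lemma 1 and (9).

On $I_+$, the coordinates of $\hat s_j$ are $(Z_0,0,Z_\perp)$, because $E(\mu_j)=0$. For $\Psi^0$ we have $Z_\perp\ne0$, since otherwise $\hat s_j\in L^2(\mathbb R)$, contrary to (4). Hence $|Z_\perp(L)|$ is bounded below for small $\delta$.

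The vector $b_j=e^{-i\mu_jx}Z_\perp$ solves $\partial_xb_j=\hat B_\perp b_j$. The $\perp\perp$ block of $B_+$ vanishes, so $\hat B_\perp=(B_+K_+)_{\perp\perp}$. This is a product of $H^2$ functions, and so is Lipschitz in $L^1\cap H^2$. It follows that $b_j$ is bounded above and below, and Lipschitz in $H^2_{ul}$. The function $e^{-i\mu_jx}Z_0$ decays exponentially and is Lipschitz in $H^2$. Thus

$$e^{-i\mu_jx}\hat s_j=(0,0,b_j)^{\mathsf T}+\big(\text{a term Lipschitz in }H^2(I_+)\big).$$

On the first terms $\Delta$ vanishes, and Lemma 1 applies to them with the potential $0$. By (9), $\Delta(\hat S,\mu)$ is Lipschitz in $H^2(I_+)$. This gives the estimate on $I_+$.

On $I_-$, the vector $\hat s_j$ is proportional to $\Gamma_-(1+K_-)(0,1,0)^{\mathsf T}$. Let $S^F$ have the Floquet columns $\Gamma_-(x,\mu_j)(0,1,0)^{\mathsf T}$. By Lemma 2, $\varphi_*=\varphi_-+\Delta(S^F,\mu)$ is a cnoidal wave. By (9),

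$$q_0-\varphi_*=(\psi_0-\varphi_-)+\Delta(\hat S,\mu)-\Delta(S^F,\mu)$$

is Lipschitz in $H^2(I_-)$. For $\psi_0=\Psi^0$, it equals $\varphi_+-\varphi_*$. That function is periodic and square integrable on $I_-$, hence zero. This completes (24).

**Step 3: the Darboux vectors.** Put $S=\hat S\hat G^{-1}$. By (7), its columns solve the $x$-equation of $q_0$ at $\lambda'$, and $\psi_0=q_0+\Delta(S,\lambda')$. Its matrix $G=-\hat G^{-1}$ is negative definite and satisfies $G_x=S^\dagger S$, so the columns are admissible. Finally, $S(0)$ is Lipschitz, and for $\Psi^0$ its columns are multiples of the $s_j^0(0)$. A fixed rescaling finishes the proof. ∎

### 5.2 Restoring the Solitons

We now prove the theorem. By (24), Propositions 1 and 2 apply to $q_0$ with $\mathcal N(q_0)\le C\delta$. They give a global solution $q$ and modulations $\theta,\gamma$. We may choose these so that $(\theta,\gamma)(0,0)=(\theta^0,\gamma^0)+O(\delta)$.

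Evolve each $s_j$ by the Lax pair of $q$. Since $V$ is bounded, this evolution preserves every exponential growth bound in $x$, and it preserves admissibility. Hence

$$\psi=q+\Delta(S,\lambda')$$

is a global bounded solution of (1) with data $\psi_0$.

Fix $j$ and put $\Phi=\Gamma Y$, with $\Gamma=\Gamma(\theta(x,t),x+\gamma(x,t),\lambda_j')$. The Lax pair becomes

$$Y_x=(A^{(x)}+B^{(x)})Y,\qquad Y_t=(A^{(t)}+B^{(t)})Y.$$

The matrices $B^{(x)},B^{(t)}$ consist of the differences between $U,V$ and their cnoidal values, together with terms linear in the derivatives of $\theta,\gamma$. Proposition 2 gives

$$\|B^{(x)}\|_{H^2}+\|B^{(t)}\|\le C\delta.$$

At each time, apply Lemma 3 on $\mathbb R$ to the $x$-equation.

Choose $\sigma$ strictly between $\mathrm{Im}\,\lambda_j$ and $\mathrm{Im}\,p_j$. For small $\delta$, two of the blocks can be recognized from growth alone:

- A solution has only a $Z_1$ component exactly when it is $O(e^{-\sigma x})$ at $+\infty$.
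- It has only a $Z_\perp$ component exactly when it is bounded at $+\infty$ and $O(e^{-\sigma x})$ at $-\infty$.

Both classes are therefore preserved in time.

Since $s_j$ is admissible, it has $Z_0=0$. So $s_j=s_j^1+s_j^\perp$, with one Lax solution from each class. At $(0,0)$, Proposition 3 gives $Z_1\ne0$ and $Z_\perp/Z_1=c_j^0+O(\delta)$. Both summands are thus nonzero solutions, and $Z_1$ and $Z_\perp$ never vanish.

The diagonal blocks of $K$ are zero. Hence $Z_1$ is simply the block $1$ of $\Gamma^{-1}s_j^1$, and $Z_\perp$ is the block $\perp$ of $\Gamma^{-1}s_j^\perp$. Taking these blocks of the $t$-equation gives

$$Z_t=(A^{(t)}+\hat B^{(t)})Z,$$

where $\hat B^{(t)}$ is the block-diagonal part of $B^{(t)}(1+K)$. No time derivative of $K$ is needed.

Put $\zeta_j=Z_\perp/Z_1$, and define $c_j(x,t)$ by (13) at $\lambda_j'$. Then (18) holds with

$$M_j^{(x)}=\hat B^{(x)}_\perp-\hat B^{(x)}_1,\qquad M_j^{(t)}=\hat B^{(t)}_\perp-\hat B^{(t)}_1.$$

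The unit vector $w_j=(0,1,\zeta_j)^{\mathsf T}/\sqrt{1+|\zeta_j|^2}$ is bounded in $H^2_{ul}$, uniformly in $t$, and

$$s_j\ \propto\ \Gamma w_j+\Gamma Kw_j,\qquad \|\Gamma Kw_j\|_{H^2}\le C\delta.$$

The vectors $\Gamma w_j$ are the ones that define $\Psi(x,t;\lambda',a(x,t))$. Lemma 1 applies pointwise to both families of vectors. So (9) and Proposition 2 give (17).

It remains to identify $\psi$ with the solution of Section 2.1. We have $\partial_x\log|\zeta_j|=\kappa_j+O(\delta)$, and $\zeta_j(0,t)$ is continuous and nonzero. Thus (16), (17) and (18) bound $\|R[\psi]\|$ locally uniformly in $t$. Since $\psi_t=iR[\psi]$, we get $\psi-\psi_0\in L^\infty_{loc}(L^2)$, and (23) improves this to $L^\infty_{loc}(H^2)$. The uniqueness and continuation statements of Section 2.1 complete the proof. ∎

## 6 Conclusions

We have proved that Shin's defocusing soliton on a cnoidal wave is stable for all time under small localized perturbations of every component. The same holds for any number of solitons and components. The solitons may collide or travel together, since only the spectral parameters $\lambda_j$ must be distinct.

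The constants depend on the unperturbed solution, and the theorem does not assert asymptotic stability. It does not cover repeated spectral parameters, purely dark solitons with real $\lambda$, or elliptic backgrounds with a nontrivial phase profile. No analogue should be expected in the focusing medium, where the background itself is spectrally unstable [17].

## Appendix I: The Conservation Law and Proof of Eq. (20)

The ratio $y=\Phi_*/\Phi_0$ satisfies $y_x=q^\dagger+2izy-yqy$, and $qy$ is a conserved density. Expanding $y=\sum_{l\ge1}y_l(2iz)^{-l}$ gives

$$y_1=-q^\dagger,\qquad y_{l+1}=\partial_xy_l+\sum_{i+j=l}y_iqy_j.$$

Up to $x$-derivatives, the real parts of $-qy_1$, $qy_3$ and $-qy_5$ are $|q|^2$, $|q_x|^2+|q|^4$ and the first line of (19). This gives the conservation law.

Now let $q=u$ be scalar, and abbreviate

$$R=R[u],\quad \hat R=R+hu,\quad D=\sqrt{1-\rho},\quad m=\mathrm{Re}(\bar uu_x)/D,\quad \xi=\rho-k^2/2.$$

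Expanding $|R|^2$ with $\mathrm{Re}(\bar uu_{xx})=\rho_{xx}/2-|u_x|^2$ gives

$$\mathcal E[u]=|R|^2+2\rho D^2h-\rho_x^2+\big((2\rho-\omega)\rho_x\big)_x. \tag{25}$$

From $|u_x|^2=D^2(k^2-\rho+h)$ and $D^2m^2=\rho|u_x|^2-g^2$, we obtain the exact relations

$$\rho_x=2Dm,\qquad m_x=D(h-2\xi)+\frac{\mathrm{Re}(\bar u\hat R)}{D}-\frac{g^2}{D^3},$$

$$w:=m^2+\xi^2-\frac{k^4}{4}=\rho h-\frac{g^2}{D^2}.$$

So $(\xi,m)$ stays near a circle. Write $\xi=-r\cos\beta$ and $m=r\sin\beta$, with $r^2=k^4/4+w$. Then

$$\beta_x=2D-\frac{\xi}{Dr^2}\Big(D^2h+\mathrm{Re}(\bar u\hat R)-\frac{g^2}{D^2}\Big). \tag{26}$$

The one-form $2Dm\,d\rho$ takes the value $\rho_x^2$ on $\partial_x$, and its exterior derivative is $D\,dw\wedge d\beta$. Regard $D$ as a function of $(w,\beta)$, so that $\partial_wD=-\xi/(4Dr^2)$. Put

$$\mathcal A=\int_0^wD(w',\beta)\,dw'=Dw+\frac{\xi w^2}{8Dr^2}+O(w^3),\qquad P=\frac{Dm(2\rho+k^2)}{2k^4}.$$

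The form

$$\eta=\mathcal A\,d\beta-2Dm\,d\rho+d\big((2\rho-\omega)2Dm-Ph^2\big)$$

is then smooth and closed on $\mathcal O$. By (25),

$$\mathcal E[u]-\eta(\partial_x)=|R|^2+2\rho D^2h-\mathcal A\beta_x+(Ph^2)_x. \tag{27}$$

We evaluate the right side in three pieces. First,

$$|R|^2=|\hat R|^2-2h\,\mathrm{Re}(\bar u\hat R)+\rho h^2.$$

Second, (26) and $r^{-2}=4k^{-4}+O(w)$ give

$$2\rho D^2h-\mathcal A\beta_x=2g^2+\frac{4\rho\xi}{k^4}\,h\Big(D^2h+\mathrm{Re}(\bar u\hat R)-\frac{\rho h}{4}\Big)+O_3.$$

Third, we have

$$\frac{m}{D}u_x=\frac{|u_x|^2u+igu_x}{D^2}=(k^2-\rho)u+O(|g|+|h|).$$

Together with (22), this gives

$$(Ph^2)_x=P_xh^2+\frac{2(2\rho+k^2)(k^2-\rho)}{k^4}\,h\,\mathrm{Re}(\bar u\hat R)+O_3.$$

Using $D_x=-m$ and $m^2=\rho(k^2-\rho)+O(|g|+|h|)$, we also find

$$2k^4P_x=D^2(k^4+4k^2\rho-8\rho^2)-\rho(k^4+k^2\rho-2\rho^2)+O(|g|+|h|+|R|).$$

Now add the three pieces. The coefficient of $h\,\mathrm{Re}(\bar u\hat R)$, multiplied by $k^4$, is

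$$-2k^4+4\rho\xi+2(2\rho+k^2)(k^2-\rho)=0.$$

The coefficient of $h^2$, multiplied by $2k^4$, is

$$\begin{aligned}&2k^4\rho+D^2(8\rho^2-4k^2\rho)-\rho^2(2\rho-k^2)\\&\quad+D^2(k^4+4k^2\rho-8\rho^2)-\rho(k^4+k^2\rho-2\rho^2)=k^4(D^2+\rho)=k^4.\end{aligned}$$

So (27) equals $|\hat R|^2+2g^2+\tfrac12h^2+O_3$, which is (20). ∎

## Appendix II: Proofs of Lemmas 1 and 3

*Proof of Lemma 1.* We may take $x=0$ and $|s_j(0)|=1$. Let $I=(0,1)$ or $(-1,0)$, according to the half-plane. By (8), it suffices to bound $\int_I|Sb|^2$ from below for unit vectors $b$.

Suppose that these integrals tend to zero along a sequence. Pass to a subsequence along which $\lambda$ and $b$ converge, the potentials converge weak-$*$ in $L^\infty(I)$, and the solutions converge uniformly. The limits are nonzero solutions of $iJ(\partial_x-Q)s_j=\lambda_js_j$ that are linearly dependent on $I$. This is impossible, because the $\lambda_j$ are distinct. ∎

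*Proof of Lemma 3.* The substitution has the stated effect exactly when

$$K_x-[A,K]=B(1+K)-(1+K)\hat B.$$

Both sides have zero diagonal blocks. In the block $(i,l)$, the operator on the left is $\partial_x-(a_i-a_l)$, with $\mathrm{Re}(a_i-a_l)\ne0$.

This operator has a right inverse: extend the function by zero outside $I$ and convolve with a one-sided decaying exponential. Young's inequality bounds the result in $L^2(I)$, and the equation then bounds it in $H^2(I)$. The inverse is holomorphic in $A$.

The right side is polynomial in $(B,K)$, and every term contains $B$. Since $H^2(I)$ is an algebra, for small $B$ we obtain a contraction on a ball of radius $C\|B\|_{H^2}$. Its fixed point is Lipschitz and holomorphic in $(A,B)$. ∎
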